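\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ER}{\mathsf{ER}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Algorithmic homeomorphism of 3-manifolds from short isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Kuperberg's theorem that oriented homeomorphism
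of closed, oriented, triangulated 3-manifolds can be decided in elementary
recursive time. The two hardest cases of the original proof, hyperbolic
manifolds and aspherical small Seifert-fibered spaces, are settled together.
A pigeonhole argument with mapping degrees shows that every homeomorphism
between such manifolds is described on the fundamental group by words of
elementary length. The algorithm searches for these words. It does not need
to find a geometric structure or a geometric triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the first theorem below, by way of
the second.

\begin{theorem}[Kuperberg \cite{Kup}]\label{th:main}
There is an algorithm that decides whether two closed, oriented,
triangulated 3-manifolds admit an orientation-preserving homeomorphism, and
whose running time is at most a tower of exponentials of fixed height.
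\end{theorem}

Call a compact, connected, oriented 3-manifold \emph{rigid} if its interior
is hyperbolic of finite volume, or if it has infinite fundamental group and
is Seifert-fibered over a sphere with three cone points.

\begin{theorem}\label{th:short}
Let $f:N_1\to N_2$ be a homeomorphism between triangulated rigid manifolds.
After composition with an inner automorphism, $f_*$ and its inverse take the
edge-path generators of the fundamental groups to words whose lengths are at
most an elementary function of the number of tetrahedra.
\end{theorem}

Theorem~\ref{th:main} is \cite[Thm.~1.2]{Kup}, and it contains the
decidability statement \cite[Thm.~1.1]{Kup}.

The heart of our proof is Lemma~\ref{l:gap}. It says that a deck
transformation that moves a suitable base point a bounded distance is a
bounded word in the generators of the \emph{given} triangulation. To prove
it, we map the triangulated universal cover to the geometric one, and sort
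the fundamental domains that land near the base point into well-separated
clusters. By symmetry, all clusters that contribute to the degree contribute
equally. The degree is $\pm1$, so only one cluster contributes.

The manifolds that are not rigid are treated with homological calculations.
If a Seifert-fibered space with boundary is filled along its fibers, its
exceptional fibers can be read from the prime decomposition and the linking
form of the result. A spherical manifold is determined by a character, which
can be read from its lens space covers. Finally, we reassemble the pieces by
trying all gluing matrices up to a bound.

\subsection{History and discussion}

Decidability as a consequence of geometrization goes back to Thurston and
Riley. Later work is due to Jaco--Tollefson, Sela, Manning, and Scott--Short,
among others; see \cite{Kup,SS,Lac:survey}. The elementary bound is due to
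Kuperberg, and we know of no other proof of it for all closed, oriented
3-manifolds. Sharper bounds are known in special cases. Scull
\cite{Scull:homeo} obtains an explicit tower for closed hyperbolic manifolds.
Jackson \cite{Jackson} and Lackenby--Schleimer \cite{LS} place the
recognition of Seifert-fibered spaces with boundary, and of spherical
manifolds, in $\mathsf{NP}$. We do not use these results.

In the hyperbolic case, both Kuperberg and Scull subdivide the input, list
simplicial quotients of the subdivisions, and solve gluing equations on each
quotient. They select the right quotient using maps among the candidates,
and then compare two geometric triangulations. Kuperberg treats aspherical
small Seifert-fibered spaces separately, with an effective form of Mal'cev's
theorem and an equivariant retriangulation of a finite cover
\cite[Secs.~8.3--8.4]{Kup}. Section~\ref{s:rigid} replaces all of these
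steps. We also do without the analysis of pieces by normal annuli and without
decorated JSJ graphs.

Several ideas are inherited. From \cite{Kup} we take the overall plan of
cutting along normal spheres and tori, and the use of torsion and of
conjugacy in $\SL(2,\Z)$. We also take from it the observation that a locally
rigid representation has a conjugate with bounded algebraic entries, which
gives a controlled equivariant map to $\HH^3$. Scull \cite{Scull:systole}
combined that observation with the Margulis lemma. Lemma~\ref{l:gap} is a
quantitative form of the classical fact that degree one maps are surjective
on $\pi_1$; we have not seen its proof elsewhere. Filling along fibers was
studied by Heil \cite{Heil}. Section~\ref{s:spherical} is de Rham's argument
\cite[Sec.~12]{Milnor}, with orientations added. Corollary~\ref{c:word} and
Lemma~\ref{l:fill} are quantitative versions of standard arguments.

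\section{Computability}

\subsection{Bounded searches}

A function is \emph{elementary} if it is at most a tower of exponentials of
fixed height, and $\ER$ is the class of problems that can be solved in
elementary time. We call a quantity \emph{bounded} if it is at most $E(n)$,
where $n$ is the size of the data under discussion and $E$ is an elementary
function that depends only on the place in the argument. A word, matrix,
slope, or normal surface is bounded if it has a description of bounded
length. An $\ER$ algorithm may list all bounded objects of a given kind, and
it may nest such searches a fixed number of times. It may also compute
homology and linking forms, list covers of bounded degree, cut along bounded
normal surfaces, drill out bounded curves on them, and fill along bounded
slopes.

Our 3-manifolds are compact, connected, oriented simplicial complexes.
(Disconnected inputs are handled by matching components.) We write $\cong$
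for orientation-preserving homeomorphism. We give $\pi_1(N)$ the edge-path
presentation from a maximal tree, and we let $|\gamma|$ be the length of a
shortest based edge loop that represents $\gamma$. We call $\gamma$
\emph{short} if $|\gamma|$ is bounded, or equivalently if $\gamma$ is a
bounded word. Every triangulated torus is given a basis of bounded edge
loops, in which we write slopes and matrices. For a boundary torus, we join
this basis to the base vertex through the tree.

\subsection{Algebraic algorithms}

\begin{theorem}[Collins; see {\cite[Ch.~11]{BPR}}]\label{th:collins}
Let $V\subseteq\R^n$ be given by a Boolean combination of integer polynomial
equations and inequalities. It is in $\ER$ to compute a finite set of
algebraic points of $V$ that meets every connected component of $V$.
\end{theorem}

In particular, the coordinates of these points have bounded degree and
height, and so bounded absolute value.

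\begin{corollary}\label{c:word}
Given a finite presentation, a word, and an integer $n$, it is in $\ER$ to
decide whether every representation into $\GL(n,\R)$ kills the word. Hence
the word problem is uniformly in $\ER$ for groups that have a faithful real
representation of bounded dimension.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:collins} to the set of representations that do not kill
the word.
\end{proof}

\section{Topological background}

\subsection{Statement of geometrization}

A \emph{piece} is an irreducible 3-manifold with infinite fundamental group
whose boundary is a possibly empty union of incompressible tori. Pieces are
aspherical. We call a piece \emph{geometric} if it is hyperbolic or
Seifert-fibered. We use the following standard results; see
\cite[Ch.~1]{AFW}.

A closed 3-manifold is a connected sum of irreducible manifolds and copies of
$S^2\times S^1$, and the summands other than $S^3$ are unique up to order
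and $\cong$. A closed 3-manifold with finite fundamental group is spherical.
Every piece has a minimal system of incompressible tori, its \emph{JSJ
system}, that cuts it into geometric pieces, and this system is unique up to
isotopy. A torus bundle with Anosov monodromy has one JSJ torus, its fiber.
In every other case, no JSJ torus is adjacent to a piece $T^2\times I$, and
no slope on a JSJ torus is a Seifert fiber on both sides. A closed piece with
no incompressible torus is rigid.

\begin{theorem}[Mostow, Waldhausen, Scott]\label{th:realize}
Let $N_1$ and $N_2$ be geometric pieces and let
$\psi:\pi_1(N_1)\to\pi_1(N_2)$ be an isomorphism.
\begin{enumerate}
\item If the pieces are closed, then $\psi$ is induced by a homeomorphism
\cite[Thm.~2.1.2]{AFW}.
\item If they have boundary, and $\phi:\del N_1\to\del N_2$ is a
homeomorphism that agrees with $\psi$ up to conjugation on each boundary
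torus, then $\phi$ extends to a homeomorphism $N_1\to N_2$.
\end{enumerate}
\end{theorem}

In case 2, asphericity extends $\phi$ to a homotopy equivalence, and
\cite[Thm.~6.1]{Wald} deforms it to a homeomorphism relative to the boundary.

\subsection{Seifert fibrations}\label{ss:seifert}

We recall some facts about a Seifert-fibered piece $N$ from
\cite{Scott}, \cite[Ch.~VI]{Jaco}, and \cite[Ch.~10]{Martelli}. The regular
fiber $h$ generates an infinite cyclic normal subgroup, and the quotient is
the fundamental group of the base orbifold.

Suppose that $\del N\ne\emptyset$. Then the base is hyperbolic unless $N$ is
$T^2\times I$ or the twisted $I$-bundle over the Klein bottle. A boundary
slope is a \emph{fiber slope}, meaning the fiber of some fibration, if and
only if it generates a normal subgroup. It then determines the fibration up
to isotopy. The interior of $N$ has a complete $\HH^2\times\R$ or $\E^3$
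structure. Since the isometry groups of these spaces and of $\HH^3$ embed in
$\GL(5,\R)$, we see that
\begin{equation}\label{e:five}
\text{the group of every geometric piece with boundary embeds in }\GL(5,\R).
\end{equation}

Now allow $N$ to be closed. Fix a fibration, and on each boundary torus fix a
\emph{section slope}, one that meets the fiber once. The \emph{invariants} of
these data are the topological type of the base, the multiset of fractions
$\beta_i/\alpha_i\in\Q/\Z$ of the exceptional fibers, and the Euler number
$e$ of the closed fibration obtained by filling the section slopes. They
classify the data up to orientation-preserving homeomorphism, with any
prescribed matching of the boundary tori. All fibrations of a closed piece
have the same invariants, with one exception: the fibrations with $e=0$ over
the Klein bottle and over $S^2(2,2,2,2)$ have the same total space. So the
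invariants decide $\cong$ for closed Seifert-fibered pieces.

A system of incompressible tori in $N$ is isotopic to a vertical or a
horizontal one. If a torus $T$ is horizontal, then $N$ is closed and flat,
$T$ cuts it into $I$-bundles, and $\pi_1(T)$ is a normal subgroup of
translations.

\begin{lemma}\label{l:flat}
An incompressible torus $T$ in a closed Seifert-fibered piece $N$ is vertical
in some fibration, unless $N$ is a torus bundle with monodromy of order $3$,
$4$, or $6$ and $T$ is isotopic to its fiber.
\end{lemma}

\begin{proof}
We may assume that $T$ is horizontal. The holonomy group of $N$ is either
$(\Z/2)^k$ or cyclic of order $3$, $4$, or $6$. In the first case it has a
common eigenvector in $\pi_1(T)$. This slope generates a normal subgroup, so
it defines matching fibrations of the $I$-bundles. In the second case $N$ is
one of the stated bundles, and $\pi_1(T)$ spans the only invariant plane,
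which is that of the fiber.
\end{proof}

\subsection{Normal surfaces}

\begin{theorem}\label{th:normal}\leavevmode
\begin{enumerate}
\item A closed 3-manifold has a bounded system of normal spheres that cuts it
into punctured irreducible manifolds \cite[Thm.~5.2]{JT}.
\item If a piece contains an incompressible torus that is not boundary
parallel, then it contains a bounded normal one \cite[Cor.~6.8]{JT}.
\item The JSJ system of a piece is isotopic to a bounded normal surface
\cite[Prop.~2.4]{Mij}.
\item Recognition of $S^3$ is in $\ER$ (Rubinstein--Thompson; see
\cite{Schleimer}).
\end{enumerate}
\end{theorem}

In cases 1 and 2, Jaco and Tollefson produce vertex surfaces, whose size is
at most exponential \cite[Lem.~6.1]{HLP}. In case 3, Mijatovi\'c's bound is
$2^{80t^2}$ normal disks for $t$ tetrahedra.

\begin{corollary}\label{c:prime}
It is in $\ER$ to find a sphere system as in case 1, and thus the prime
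summands of a closed 3-manifold. It is also in $\ER$ to decide whether a
system of normal tori in a piece is incompressible.
\end{corollary}

\begin{proof}
Suppose that the manifold has $p$ irreducible summands other than $S^3$, and
$q$ summands $S^2\times S^1$. Cut along a sphere system and cap off. Let $c$
count the components other than $S^3$, and let $b$ be the first Betti number
of the dual graph. Then $b\le q$ and $c+b\le p+q$. Thus $c+2b\le p+2q$, with
equality exactly when all components are irreducible. So we choose a bounded
system that maximizes $c+2b$.

A system of tori is incompressible exactly when it cuts the piece into
pieces. A manifold with non-empty torus boundary is a piece exactly when its
double is irreducible, which we can now decide.
\end{proof}

\section{Homeomorphism is in $\ER$}

In this section we deduce Theorem~\ref{th:main} from three supporting
theorems, which are proved in the next three sections. The \emph{extension
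problem} asks whether an orientation-preserving homeomorphism
$\phi:\del N_1\to\del N_2$, given by a bijection of tori and a matrix for
each torus, extends to a homeomorphism $N_1\cong N_2$.

\begin{theorem}\label{th:rigid}
For closed rigid pieces, deciding $\cong$ is in $\ER$. For hyperbolic pieces
with boundary, every homeomorphism has bounded boundary matrices, and the
extension problem is in $\ER$.
\end{theorem}

\begin{theorem}\label{th:seifert}
It is in $\ER$ to decide whether a piece with boundary is Seifert-fibered.
For such pieces, it is in $\ER$ to recognize fiber slopes, to compute the
invariants, and to solve the extension problem. Except in $T^2\times I$, all
fiber slopes are bounded.
\end{theorem}

\begin{theorem}\label{th:spherical}
It is in $\ER$ to recognize spherical 3-manifolds and to decide $\cong$ for
them.
\end{theorem}

It follows that we can also recognize hyperbolic pieces with boundary. By
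Theorem~\ref{th:normal}, they are those that are not Seifert-fibered and in
which every bounded incompressible torus cuts off a $T^2\times I$. The latter
is recognized by its invariants.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{c:prime} and the uniqueness of prime summands, it suffices
to compare irreducible manifolds $W_1$ and $W_2$. We determine whether each
one is spherical, is a piece with no incompressible torus, or contains an
incompressible torus. If their types differ, we answer no. The first two
types are covered by Theorems~\ref{th:spherical} and \ref{th:rigid}. For the
third type we run two searches, and we answer yes if and only if one of them
succeeds.

\emph{Search A.} In each $W_i$, look for a bounded curve on a bounded normal
torus whose exterior is a Seifert-fibered piece, with a bounded fiber slope
that meets the meridian once. With the meridian as section slope, the
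invariants of the exterior are those of a fibration of $W_i$. The search
succeeds if these invariants show that $W_1\cong W_2$.

\emph{Search B.} In each $W_i$, list the bounded non-empty systems
$\mathcal T_i$ of incompressible tori that cut it into geometric pieces. List
the homeomorphisms $\mathcal T_1\to\mathcal T_2$ with bounded matrices, and
thicken each to an orientation-preserving map of regular neighborhoods. The
search succeeds if one of these maps pairs off the boundaries of the
complementary pieces and extends over every piece.

Both searches are in $\ER$, and success implies $W_1\cong W_2$. Conversely,
suppose that $f:W_1\cong W_2$. There are three cases.

Case 1: The $W_i$ are torus bundles whose monodromy is Anosov or has order
$3$, $4$, or $6$. The fiber is the only incompressible torus, so it has a
bounded representative and we may assume that $f$ preserves it. The
monodromies $A_i$ are then bounded. In oriented bases, a matrix
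$C\in\GL(2,\Z)$ between the fibers extends to $W_1\cong W_2$ exactly when
$CA_1C^{-1}=A_2^{\det C}$. After allowing for a fixed reflection, this is a
conjugacy equation in $\SL(2,\Z)=\Z/4*_{\Z/2}\Z/6$. Bounded matrices are
bounded words in this amalgam by the Euclidean algorithm, and cyclic
reduction gives a bounded conjugator. So Search B succeeds.

Case 2: The $W_i$ are not as in case 1 and have non-empty JSJ systems. We may
assume that these systems are bounded and that $f$ matches them. On a torus
adjacent to a hyperbolic piece, the matrix of $f$ is bounded by
Theorem~\ref{th:rigid}. Any other torus has distinct fiber slopes from its
two sides. These slopes and their images are bounded by
Theorem~\ref{th:seifert}, so the matrix is again bounded. Search B succeeds.

Case 3: Otherwise the $W_i$ are Seifert-fibered. By Lemma~\ref{l:flat}, a
bounded incompressible torus $T\subseteq W_i$ is vertical in some fibration.
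The fiber slope on $T$ is bounded by Theorem~\ref{th:seifert}, unless $T$
cuts $W_i$ into $T^2\times I$. In that event any integer eigenvector of the
monodromy gives a fibration, and we choose a bounded one. The exterior of a
regular fiber is a Seifert-fibered piece, so Search A succeeds.
\end{proof}

\section{The rigid case}\label{s:rigid}

In this section we prove Theorems~\ref{th:short} and \ref{th:rigid}. Let $N$
be a rigid piece with $t$ tetrahedra, and let $\Gamma=\pi_1(N)$. The geometry
below is used only to prove bounds.

\subsection{A base point}

We let $\Gamma$ act on a geometric model $X$ of the universal cover of the
interior of $N$. If $N$ is hyperbolic, then $X=\HH^3$. We fix a Margulis
constant $\mu$, and call a point \emph{thick} if every non-trivial element of
$\Gamma$ moves it at least $\mu$.

If $N$ is Seifert-fibered, then its base is $O=Y/\Delta$, where $Y$ is
$\HH^2$ or $\E^2$ and $\Delta=\Gamma/\langle h\rangle$ is an
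orientation-preserving triangle group with cone orders
$\alpha_1,\alpha_2,\alpha_3$. The element $h$ is central. In the Euclidean
case we scale $O$ to have area $1$, and in the hyperbolic case its area is at
least $\pi/21$. We give the circle bundle $N\to O$ fibers of length $1$ and a
connection of constant curvature $\kappa=\pm e/\area(O)$, as in \cite{Scott}.
Then $X$ is a principal $\R$-bundle over $Y$, with the metric defined by the
connection, and $h$ is the unit vertical translation. Here we call every
point thick.

\begin{lemma}\label{l:base}
There is a thick point $o\in X$ that every generator of $\Gamma$ moves a
bounded distance. Moreover, if $r$ is bounded, then:
\begin{enumerate}
\item The number of $\gamma\in\Gamma$ with $d(o,\gamma o)\le r$ is bounded.
\item Every ball of radius $r$ lies in a contractible set of bounded diameter.
\end{enumerate}
In the Seifert-fibered case, the cone orders are bounded.
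\end{lemma}

\begin{proof}
Suppose that $N$ is hyperbolic. Let $V$ be the semialgebraic set of
representations $\Gamma\to\SO^+(3,1)$ that are unipotent on the boundary
tori. The conjugacy class of the holonomy is connected. It is open in $V$ by
local rigidity, which is due to Calabi--Weil and Garland
\cite[Sec.~8.10]{Kap}. It is closed because $\Gamma$ fixes no point at
infinity. So it is a component of $V$, and by Theorem~\ref{th:collins} it
contains a representation whose generators have bounded entries. Thus some
point of $\HH^3$ is moved a bounded distance by every generator. The
corresponding geodesic loops in $\HH^3/\Gamma$ carry the non-abelian group
$\Gamma$, so they do not lie in one component of the thin part. We take $o$
to be a thick point on one of the geodesic segments. Claim 1 follows by
packing balls of radius $\mu/2$, and claim 2 is clear.

Now suppose that $N$ is Seifert-fibered. We proceed in three steps.

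Step 1: We find $y\in Y$ that every generator moves a bounded distance. If
$Y=\HH^2$, then we argue as before with $\Gamma\to\Delta\subseteq\SO^+(2,1)$.
Its conjugacy class is open because a nearby representation is non-abelian,
hence kills $h$, and triangle groups are locally rigid. The entries of the
sample point generate a field of bounded degree. This field contains the
traces $1+2\cos(2\pi/\alpha_i)$, so the $\alpha_i$ are bounded.

If $Y=\E^2=\C$, then $\alpha_i\le6$, and the rotation character $\chi$ of
$\Gamma$ takes values in $\Lambda=\Z[i]$ or $\Z[e^{2\pi i/3}]$. The actions
$\gamma w=\chi(\gamma)w+c(\gamma)$ are the solutions of a bounded linear
system over $\Lambda$. Those with a global fixed point form a proper
subspace, so there is a bounded solution over $\Lambda$ with no global fixed
point. In this action $h$ is a translation that commutes with a non-trivial
rotation, so it acts trivially. The action is then determined by the two
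distinct centers of two generating rotations of $\Delta$, so it is similar to
the true action. Its translations lie in $\Lambda$, so its quotient has area
at least $\sqrt3/12$. Rescaling to area $1$ therefore expands distances by a
factor of less than $3$, and we let $y$ be the origin.

Step 2: We bound vertical displacement. If $e\ne0$, then
$|H_1(N)|=\alpha_1\alpha_2\alpha_3|e|$, so $\kappa$ is bounded in all cases.
Choose $o$ over $y$. Write $X=Y\times\R$, so that the horizontal lifts at $o$
of the geodesics from $y$ have height $0$. Let $\eta(\gamma)$ be the height
of $\gamma o$. Holonomy around a geodesic triangle gives
\[ \eta(\gamma\delta)-\eta(\gamma)-\eta(\delta)
   =\pm\kappa\area(y,\gamma y,\gamma\delta y). \]
Hence the abelianized relation matrix of $\Gamma$ sends the vector of heights
of the generators to a bounded vector. If $e\ne0$, then this integer matrix
is injective, and the heights are bounded by Cramer's rule. If $e=0$, then
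$\eta$ is a homomorphism with $\eta(h)=1$, and $H^1(N;\Z)$ has rank one. So
$\eta=\xi/\xi(h)$ for a bounded integer class $\xi$, and again the heights
are bounded.

Step 3: We prove the two claims. The projection of a path of length $r$ from
$o$ sweeps out an area of at most $r+r^2$ as seen from $y$. So the $r$-ball
about $o$ lies in the box $B(y,r)\times[-R,R]$, where $R=r+|\kappa|(r+r^2)$.
The same holds with any center, which proves claim 2. The triangles that tile
$Y$ have bounded diameter and area at least $\pi/42$, so boundedly many
elements of $\Delta$ move $y$ at most $r$. Each of them has at most $2R+1$
lifts to $\Gamma$ that keep $o$ in the box. This proves claim 1.
\end{proof}

\begin{corollary}\label{c:rigidword}
The word problem for rigid pieces is in $\ER$.
\end{corollary}

\begin{proof}
We apply Corollary~\ref{c:word}. Hyperbolic pieces have faithful
representations of dimension $4$. In the Seifert-fibered case, the Tits
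representation embeds $\Delta$ in $\GL(3)$ over the ring
$\Z[2\cos(\pi/\alpha_1\alpha_2\alpha_3)]$, and thus in $\GL(n,\Z)$ with $n$
bounded. The kernel of reduction mod $3$ is torsion-free of bounded index.
Its preimage in $\Gamma$ has the form
\[ \Gamma_0=\bigl\langle a_1,b_1,\dots,a_g,b_g,h \bigm|
   h\text{ central},\ \textstyle\prod_i[a_i,b_i]=h^m\bigr\rangle,
   \qquad g\ge1. \]
There is a homomorphism from $\Gamma_0$ to the real Heisenberg group that is
injective on $\langle h\rangle$: send $h$ to a non-trivial central element,
send $a_1$ and $b_1$ to elements with the required commutator, and kill the
other generators. Together with the action on $Y$, this embeds $\Gamma_0$ in
$\GL(6,\R)$. The induced representation of $\Gamma$ is faithful and has
bounded dimension.
\end{proof}

\subsection{Bounded displacement implies bounded length}

Lift a maximal tree of the dual graph of $N$ to obtain a connected
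fundamental domain $P\subseteq\tN$, made of $t$ tetrahedra and containing the
base vertex. Attach a collar $\del\tN\times[0,\infty)$ to $\tN$ to make a
manifold $\tN^*$ without boundary. Let $P^*$ be the preimage of $P$ under the
retraction $\tN^*\to\tN$. Every vertex of $P$ is within $t$ edges of the base
vertex, so
\begin{equation}\label{e:touch}
\gamma P^*\cap\gamma'P^*\ne\emptyset\quad\Longrightarrow\quad
|\gamma^{-1}\gamma'|\le2t.
\end{equation}

\begin{lemma}\label{l:map}
There is a proper equivariant map $F:\tN^*\to X$ of degree $\pm1$ such that
$F(P)$ contains $o$ and has bounded diameter. If $r$ is bounded, then every
point of $F(P^*)$ within $r$ of a thick point is at a bounded distance from
$o$.
\end{lemma}

\begin{proof}
Choose a representative in $P$ of each vertex orbit and send it to $o$. By
\eqref{e:touch}, all vertices of $P$ land at a bounded distance from $o$.
Extend equivariantly over the skeleta, using claim 2 of Lemma~\ref{l:base} to
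keep diameters bounded. If $x$ lies in a boundary plane of $\tN$, send
$\{x\}\times[0,\infty)$ to the unit speed ray from $F(x)$ to the parabolic
fixed point of the stabilizer of that plane. The quotient map is proper,
induces the identity on $\Gamma$, and takes each end to the corresponding
cusp by a homotopy equivalence. So it has degree $\pm1$, and $F$ is also
proper of degree $\pm1$.

It remains to consider a point $F(x,u)$ with $x\in P\cap\del\tN$. Use the
upper half-space model, with the parabolic point at $\infty$ and $F(x)$ at
height $1$. A translation by $v$ moves points at height $\tau$ a distance $d$,
where
\begin{equation}\label{e:parabolic}
2\sinh(d/2)=\|v\|/\tau.
\end{equation}
The stabilizer of the plane has a short non-trivial element, and its vector
$v$ therefore has bounded length. So thick points have bounded height. Since
$F(x,u)$ has height $e^u$, it can be within $r$ of a thick point only if $u$
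is bounded.
\end{proof}

Let $D$ be a bound for the distance from $o$ to the thick points of $F(P^*)$.
Since $F$ is onto, every thick point of $X$ is within $D$ of the orbit
$\Gamma o$.

\begin{lemma}\label{l:gap}
If $g\in\Gamma$ moves $o$ a bounded distance, then $g$ is short.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open ball about $o$ of a bounded radius $r>D$, and let
\[ B_0=\{g: go\in\Omega\},\qquad
   B=\{\gamma:\gamma F(P^*)\cap\Omega\ne\emptyset\}. \]
Then $1\in B_0\subseteq B$. If $\gamma\in B$, then $F(P^*)$ comes within $r$
of the thick point $\gamma^{-1}o$, so $d(o,\gamma o)$ is bounded by
Lemma~\ref{l:map}. Hence the cardinality $n$ of $B$ is bounded by
Lemma~\ref{l:base}.

The lengths $|\gamma^{-1}\gamma'|$ with $\gamma,\gamma'\in B$ take at most
$n^2$ values. So for some $k=2^jt$ with $1\le j\le n^2+1$, none of them lies
in the interval $(k,2k]$. By the triangle inequality, the condition
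$|\gamma^{-1}\gamma'|\le k$ is then an equivalence relation on $B$. Since $k$
is bounded, it suffices to show that $B_0$ lies in a single class.

For each class $A$, let $U_A=F^{-1}(\Omega)\cap AP^*$. These finitely many
sets are closed in $F^{-1}(\Omega)$ and cover it, and they are disjoint by
\eqref{e:touch}. So they are open, each map $F:U_A\to\Omega$ is proper, and
the degrees $d_A$ of these maps add up to $\pm1$.

If $d_A\ne0$, then $o\in\gamma F(P^*)$ for some $\gamma\in A$. Then
$\gamma^{-1}o$ is a thick point of $F(P^*)$, so $d(o,\gamma o)\le D$. Thus
only the classes that meet $B_0$ contribute to the sum.

Suppose that $g\in A\cap B_0$, and compute $d_A$ over the point $go$. It is
the local degree of $F$ along the compact set $F^{-1}(go)\cap AP^*$. Every
$\gamma$ such that $\gamma P^*$ meets $F^{-1}(go)$ lies in $B$, so
\[ F^{-1}(go)\cap AP^*
   =g\Bigl(F^{-1}(o)\cap\bigcup_{|\delta|\le k}\delta P^*\Bigr). \]
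The set in parentheses does not depend on $g$ or $A$. Since $F$ is
equivariant and $g$ preserves orientations, all classes that meet $B_0$ have
the same degree. Their number therefore divides $\pm1$, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Use $f$ to identify the two fundamental groups with one group $\Gamma$ acting
on one space $X$. The two triangulations give thick base points $o_1$ and
$o_2$. Some translate of $o_1$ is at a bounded distance from $o_2$, so after
an inner automorphism we may assume that $d(o_1,o_2)$ is bounded. The
generators from each triangulation then move the base point of the other a
bounded distance, and Lemma~\ref{l:gap} applies.
\end{proof}

\subsection{Boundaries and orientations}

\begin{lemma}\label{l:cusp}
In Theorem~\ref{th:short}, $f$ has bounded matrices on the boundary tori.
Moreover, on each boundary torus, the isomorphism in that theorem agrees with
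the map given by the matrix up to conjugation by a short element.
\end{lemma}

\begin{proof}
We continue with the notation of the last proof. Let $H_1,H_2\subseteq\Gamma$
be the subgroups generated by the chosen bases of two corresponding tori, so
that $H_1=cH_2c^{-1}$ for some $c$. Put the fixed point of $H_1$ at $\infty$,
with $o_1$ at height $1$ and $co_2$ at height $\tau$. Then $H_1$ is a lattice
of translations. Let $\lambda$ be the length of its shortest non-zero vector.

Each of $o_1$ and $co_2$ is thick and is moved a bounded distance by a basis
of $H_1$. By \eqref{e:parabolic}, both $\lambda^{\pm1}$ and
$(\lambda/\tau)^{\pm1}$ are bounded. So $\tau^{\pm1}$ is bounded, and both
bases have bounded Euclidean length. The lattice has covolume at least
$\lambda^2\sqrt3/2$, so the change of basis, which is the matrix of $f$, is
bounded. After multiplying $c$ on the left by an element of $H_1$, the
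horizontal distance from $o_1$ to $co_2$ is bounded as well. Then
$d(o_2,co_2)$ is bounded, and $c$ is short by Lemma~\ref{l:gap}.
\end{proof}

For closed pieces we need to detect orientation. Let $C$ be the bar complex
of $\Gamma$, so that $C_q$ is free abelian on the $\Gamma$-orbits of tuples
$(\gamma_0,\dots,\gamma_q)$. Let $C(\ell)$ be the subcomplex spanned by the
tuples with all $|\gamma_i^{-1}\gamma_j|\le\ell$.

\begin{lemma}\label{l:fill}
Suppose that $N$ is closed. For bounded $\ell$ there is a bounded $\ell'$
such that every 3-cycle of $C(\ell)$ that bounds in $C$ also bounds in
$C(\ell')$.
\end{lemma}

\begin{proof}
Realize each tuple by a singular simplex in $X$ with vertices $\gamma_io$,
equivariantly and compatibly with faces. By claim 2 of Lemma~\ref{l:base}, we
can give the 3-simplices from $C(\ell)$ bounded diameter. Our cycle $z$
becomes a singular cycle $z'$ that bounds in $X/\Gamma$. Subdivide a bounding
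chain until its simplices are small, and add the subdivision homotopy of
$z'$. This shows that $z'$ bounds a chain $w$ whose lifted simplices have
bounded diameter.

The translates of $F(P)$ cover $X$, so there is an equivariant function
$\nu:X\to\Gamma$ with $\nu(o)=1$ and $d(x,\nu(x)o)$ bounded. Applying $\nu$
to vertices is a chain map to $C$ that takes $z'$ back to $z$. By
Lemma~\ref{l:gap}, it takes $w$ into $C(\ell')$ for a bounded $\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
List all assignments of bounded words to the generators, in both directions
between $\pi_1(N_1)$ and $\pi_1(N_2)$. Using Corollary~\ref{c:rigidword},
keep those that define an isomorphism $\psi$ and its inverse. By
Theorem~\ref{th:short}, every homeomorphism is represented in this list.

If the pieces have boundary, then we accept $\phi$ if it agrees on each torus
with one listed $\psi$, up to short conjugators. This test is correct by
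Lemma~\ref{l:cusp} and Theorem~\ref{th:realize}. The same lemma bounds the
boundary matrices.

If the pieces are closed, then order the vertices of $N_i$, and label the
vertices of $\tN_i$ equivariantly by group elements, with short labels on
$P$. The tetrahedra then give a bar cycle $z_i$ that represents $[N_i]$. For
each listed $\psi$, the cycle $\psi_*z_1-z_2$ lies in $C(\ell)$ with $\ell$
bounded. We accept if one of these cycles bounds in $C(\ell')$. Given the
solution to the word problem, this is a bounded system of integer linear
equations. The test is correct by Lemma~\ref{l:fill} and
Theorem~\ref{th:realize}.
\end{proof}

\section{The Seifert-fibered case with boundary}

In this section we prove Theorem~\ref{th:seifert} in four lemmas. All pieces
have non-empty boundary.

\begin{lemma}\label{l:slope}
The fiber slopes of a Seifert-fibered piece $N$ other than $T^2\times I$ are
bounded.
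\end{lemma}

\begin{proof}
For the twisted $I$-bundle, they are the eigenlines of the deck involution on
the homology of the double cover $T^2\times I$. Otherwise the base is
hyperbolic. Let $m,l$ be the basis of a boundary torus. Consider the
representations $\pi_1(N)\to\PGL(2,\R)$ in which $m$ and $l$ act as
$w\mapsto w+a$ and $w\mapsto w+b$ with $(a,b)\ne(0,0)$, and some generator
moves $\infty$. Written with matrices of determinant $\pm1$, they form a
semialgebraic set. It is non-empty because the interior of the base has a
hyperbolic structure of finite area.

In any such representation, the fiber $h=m^xl^y$ acts as a translation. Since
$\langle h\rangle$ is normal and $\infty$ is not fixed by the whole group,
this translation is trivial. Thus $xa+yb=0$, and a sample point from
Theorem~\ref{th:collins} bounds the ratio $x:y$.
\end{proof}

Call a boundary slope $\gamma$ of a piece an \emph{apparent fiber} if, for
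each generator $s$, one of the two words $s\gamma s^{-1}\gamma^{\pm1}$ is
killed by every representation into $\GL(5,\R)$. This can be tested by
Corollary~\ref{c:word}. In a geometric piece, \eqref{e:five} shows that the
apparent fibers are the slopes that generate normal subgroups. So a
hyperbolic piece has none, and in a Seifert-fibered piece they are exactly
the fiber slopes.

\begin{lemma}
It is in $\ER$ to decide whether a piece $N$ is Seifert-fibered.
\end{lemma}

\begin{proof}
We test two conditions:
\begin{enumerate}
\item $\del N$ has a bounded apparent fiber.
\item In every bounded system of incompressible tori in $N$, each torus has a
bounded slope that is an apparent fiber of the pieces on both of its sides.
\end{enumerate}
The bound on systems is that of case 3 of Theorem~\ref{th:normal}. The bound
on slopes is that of Lemma~\ref{l:slope} for the pieces concerned.

If $N$ is Seifert-fibered, then each such system is vertical, and the fiber
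slope satisfies both conditions. It is bounded unless all adjacent pieces are
$T^2\times I$, in which case any slope will do. Conversely, apply condition 2
to the JSJ system. Its pieces are geometric, so apparent fibers are fiber
slopes, and therefore the system is empty. Thus $N$ is geometric, and it is
Seifert-fibered by condition 1.
\end{proof}

\begin{lemma}\label{l:invariants}
Given a fiber slope $h$ of $N$ and section slopes $\sigma_j$, it is in $\ER$
to compute the invariants.
\end{lemma}

\begin{proof}
Using the word problem, we find the fiber slopes $h_j$ on all boundary tori.
We also find which generators invert $h$; this is the orientation character
of the base. Passing to the corresponding double cover doubles $e$, the Euler
characteristic of the base, and the multiplicity of each $\beta_i/\alpha_i$.
So we may assume that the base is orientable. Then $h\ne0$ in $H_1(N;\Q)$.
Orienting the sections so that $\sigma_j\cdot h=1$, we read $e$ from the
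relation $\sum_j\sigma_j=\pm eh$ in this group, whose sign depends only on
conventions.

Fill $N$ along all of the $h_j$ to make a closed manifold $M$. Then
$\pi_1(M)$ is the orbifold group of the base. It is the free product of the
groups $\Z/\alpha_i$, generated by the exceptional fibers $f_i$, and a free
group whose rank determines the genus. By uniqueness of free product
decompositions, the spheres from Corollary~\ref{c:prime} reveal this rank,
the orders $\alpha_i$, and the subgroups
$\langle f_i\rangle\subseteq H_1(M)$. We can also identify $f_i$ itself. It
is the only element of its subgroup that has a lift to $H_1(N)$ rationally
equal to $h/\alpha_i$.

Finally, let $U$ be a fibered solid torus about $f_i$. In a basis $q,h$ for
$\del U$, it has meridian $\alpha_iq+\beta_ih$ and a longitude
$\alpha'q+\beta'h$, where $\alpha_i\beta'-\alpha'\beta_i=1$. The curve $h$ is
homologous to $\alpha_if_i$ in $U$, and it bounds a disk in $M$ outside of
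$U$. Its intersection number with the longitude is $\alpha'$. So the
self-linking number of $f_i$ in $M$ is $\alpha'/\alpha_i\in\Q/\Z$, again up
to a fixed sign convention. Since $\alpha'\beta_i\equiv-1\pmod{\alpha_i}$,
this determines $\beta_i/\alpha_i$.
\end{proof}

\begin{lemma}
The extension problem for Seifert-fibered pieces is in $\ER$.
\end{lemma}

\begin{proof}
Choose a fibration of $N_1$ with bounded fiber slopes $h_j$ and bounded
section slopes $\sigma_j$. We test that the $\phi(h_j)$ are the fiber slopes
of a fibration of $N_2$, and that with the sections $\phi(\sigma_j)$ it has
the same invariants. If the base is orientable, we also test that $\phi$
takes coherently oriented fibers to coherently oriented fibers. These
conditions are clearly necessary.

If they hold, then some homeomorphism $N_1\cong N_2$ acts as $\phi$ does on
the tori and on both sets of slopes. So it differs from $\phi$ by $\pm1$ on
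each torus. If the base is orientable, then these signs are all equal, and we
can change them together by reflecting the base and reversing the fibers. If
it is not, then we can change any one sign by sliding that boundary circle
around a one-sided loop in the base.
\end{proof}

\section{The spherical case}\label{s:spherical}

\begin{proof}[Proof of Theorem~\ref{th:spherical}]
A spherical manifold $W$ has a cover of degree at most $60$ with cyclic
fundamental group \cite{Scott}. The homology of that cover has bounded order,
so $\pi_1(W)$ does too. We can therefore recognize spherical manifolds, and
construct their universal covers, by searching the covers of bounded degree
for $S^3$.

Write $W\cong S^3/\rho(\Gamma)$, where $\Gamma$ is the deck group and
$\rho:\Gamma\to\SO(4)$. If $g\in\Gamma$ has order $p>1$, then $\rho(g)$ is
conjugate in $\SO(4)$ to $\operatorname{diag}(\zeta^a,\zeta^b)$, where
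$\zeta=e^{2\pi i/p}$ and $a,b$ have inverses $a',b'$ mod $p$. Consider the
triangulated lens space $\tilde W/\langle g\rangle$. In it, $g$ has
self-linking number $ab/p$. For each $p$th root of unity $\omega\ne1$, the
Reidemeister torsion of the character $g\mapsto\omega$ has absolute value
\[ |\omega^{a'}-1|\,|\omega^{b'}-1|. \]
By Franz's lemma, these values determine $a$ and $b$ up to order and
individual signs \cite[Sec.~12]{Milnor}. The linking number then determines
them up to order and a common sign, which is to say that it determines the
conjugacy class of $\rho(g)$ in $\SO(4)$. Thus this class is an oriented
topological invariant of $(W,g)$, and we can compute it in $\ER$ by trying
all pairs $(a,b)$.

We accept $W_1\cong W_2$ if some isomorphism $\psi$ of the finite deck groups
preserves these classes. We have just seen that this condition is necessary.
If it holds, then $\rho_1$ and $\rho_2\psi$ have the same character, so they
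are conjugate by some $A\in\mathrm O(4)$. If $\det A=1$, we are done.
Otherwise each $\rho_1(g)$ commutes with an orthogonal matrix of determinant
$-1$. It preserves the odd-dimensional $(-1)$-eigenspace of that matrix, so
it has a real eigenvalue. Since the action is free, $\rho_1(g)=\pm I$ for
every $g$, and then $\rho_1=\rho_2\psi$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Open problems}

We have not tried to minimize the height of the tower in
Theorem~\ref{th:main}. One exponential is spent on the choice of $k$ in
Lemma~\ref{l:gap}. Can the word length in that lemma be bounded by a
polynomial in $t$ and the cardinality of $B$?

Theorem~\ref{th:short} controls a homeomorphism only up to homotopy. So, like
the original proof, ours does not settle Kuperberg's conjecture
\cite[Sec.~9]{Kup} that a common subdivision of two triangulations of a
closed 3-manifold can be found in elementary time.

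\end{document}
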